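\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\A}{\mathcal A}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
BEREZIN'S QUANTIZATION ON FLAG MANIFOLDS\\
AND A POLYNOMIAL APPROXIMATE IDENTITY
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Introduction}

Karabegov \cite{K1} constructed families of symbol algebras $(\A_h,*_h)$ on
generalized flag manifolds. They include Berezin's covariant and contravariant
symbols, as well as the so-called mixed symbols. He proved that a polynomial
function lies in $\A_h$ for all but finitely many $h$, that the product is
rational in $h$, as conjectured in \cite{CGR}, and that the correspondence
principle holds. He deduced that these algebras define a quantization. These
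results are Theorems 3 and 4 of \cite{K1}. We give a shorter proof of both, in
the same generality (Theorems 1 and 2 below).

The difficulty is to find an element of the enveloping algebra which has a
prescribed symbol and depends rationally on $h$. We imitate contravariant
quantization, replacing the projection onto a coherent state by $(1+hZ)^N$.
Here $Z$ lies in the Lie algebra and $N$ {\it does not depend on $h$}. At $h=0$
the symbol of this element is $(1+\cos\vartheta)^N$, a classical approximate
identity. So, for large $N$, quantizing a function and then taking the symbol
is an operator which is polynomial in $h$ and invertible at $h=0$. This gives
one formula for the product, (8), from which all three assertions are read off.

The algebraic facts needed for this come from the single identity (3). We use
no Harish-Chandra modules, no isotypic decomposition or Frobenius reciprocity,
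and no symmetrization. The representations of $\A_h$, which in \cite{K1} rest
on a theorem from \cite{Duf} about the principal series, are obtained in
Section 3 by taking a trace. That section is not used in Theorem 1. Earlier
proofs, and the ideas we borrow, are discussed in the remarks after Theorem 1.

\bigskip\noindent{\bf 1. Quantization and notation}

Let $\Omega$ be a symplectic manifold, and let $h$ run over a set of positive
numbers accumulating at $0$. As in \cite{Ber,K1}, a {\it quantization} of
$\Omega$ consists of subspaces $\A_h\subset C^\infty(\Omega)$, each with an
associative product $*_h$ and a representation in a Hilbert space. One requires
that $\bigcup\A_h$ be dense in $C^\infty(\Omega)$, that any
$f,g\in\bigcup\A_h$ lie in $\A_h$ for all small $h$, and that
\begin{equation}
 f*_hg\to fg,\qquad h^{-1}(f*_hg-g*_hf)\to i\{f,g\}\qquad(h\to0). \tag{1}
\end{equation}

Let $K$ be a compact, connected, simply connected Lie group with Lie algebra
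$\kk$ and Haar probability measure $dk$. Fix a maximal torus and a system of
positive roots, so that $\g=\kk\otimes\mathbb C=\n^-\oplus\h\oplus\n$. We write
$(\cdot,\cdot)$ for the Killing form, $X_\alpha$ for root vectors, $H_\alpha$
for coroots, and $\rho$ for half the sum of the positive roots. A {\it weight}
is an element of $\h^*$ with integer values on the coroots. For $w$ in the Weyl
group $W$ put $w\cdot\mu=w(\mu+\rho)-\rho$.

Every $\mu\in\h^*$ is extended to $\g$ by zero on $\n^-\oplus\n$, and $X_+$
denotes the $\n$-component of $X\in\g$. Let $U$ be the enveloping algebra of
$\g$, and $U_d$ the span of the products of at most $d$ elements of $\g$.

\bigskip\noindent{\bf 2. The symbol mapping}

By the Poincar\'e--Birkhoff--Witt theorem, $U=(\n^-U+U\n)\oplus U(\h)$. For
$\mu\in\h^*$ let $\varphi_\mu$ be the linear functional which is zero on the
first summand and is the character defined by $\mu$ on the second. The
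{\it symbol} of $u\in U$ is the function
\begin{equation}
 s_\mu u(k)=\varphi_\mu(\Ad(k^{-1})u),\qquad k\in K. \tag{2}
\end{equation}
Clearly $s_\mu(\Ad(l)u)(k)=s_\mu u(l^{-1}k)$ for $l\in K$.

{\bf Lemma 1.} {\it For $X\in\g$ and $u\in U$,}
\begin{equation}
 \varphi_\mu(Xu)=\mu(X)\varphi_\mu(u)+\varphi_\mu([X_+,u]). \tag{3}
\end{equation}

{\it Proof.} For $X\in\n^-$ both sides vanish. For $X\in\h$ the identity holds
because left multiplication by $X$ preserves both summands of $U$. For
$X\in\n$ it says that $\varphi_\mu(uX)=0$. $\square$

{\bf Corollary.} {\it (i) The kernel $J$ of $s_\mu$ is a two-sided ideal.

(ii) For $X_1,\dots,X_d\in\g$, the expression
$h^d\varphi_{\mu/h}(X_1\cdots X_d)$ is a polynomial in $h$ of degree at most
$d$, with constant term $\mu(X_1)\cdots\mu(X_d)$.}

{\it Proof.} (i) By (2), $J$ is the largest $\Ad(K)$-stable subspace of
$\ker\varphi_\mu$. In particular $[\g,J]\subset J$, so (3) gives
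$\varphi_\mu(\g J)=0$. The subspace $\g J$ is $\Ad(K)$-stable, hence
$\g J\subset J$. Finally, $J\g\subset\g J+[\g,J]\subset J$.

(ii) With $u=X_2\cdots X_d$, identity (3) reads
\[
 h^d\varphi_{\mu/h}(X_1u)=\mu(X_1)\,h^{d-1}\varphi_{\mu/h}(u)
   +h\cdot h^{d-1}\varphi_{\mu/h}([(X_1)_+,u]).
\]
The commutator is a sum of products of $d-1$ elements of $\g$, and the claim
follows by induction on $d$. $\square$

Thus $s_\mu(U)$ is an associative algebra with the product
$s_\mu u*s_\mu u'=s_\mu(uu')$.

This is the algebra denoted $A(\mu+\rho)$ in \cite{K1}. There $s_\mu$ is first
introduced, after \cite{Dix}, as the morphism from $U$ to a principal series
module which sends $1$ to $1$, and is then written in the form (2). To see that
the equivariant mapping (2) is such a morphism, let $\theta$ be the conjugation
of $\g$ with respect to $\kk$. One needs $\varphi_\mu(\theta(X)u-uX)$ to be $0$
for $X\in\n$, and $-2\mu(X)\varphi_\mu(u)$ for $X=H_\alpha$. Both are immediate
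from the definition of $\varphi_\mu$. We shall use only (2).

\bigskip\noindent{\bf 3. Representations of symbol algebras}

For a dominant weight $\nu$, let $E^\nu$ be the irreducible unitary $K$-module
with highest weight $\nu$. Write $q$ for its dimension and $\pi$ for the action
of $U$ on it.

{\bf Proposition 1.} {\it If $\nu=w\cdot\mu$ is a dominant weight, then
$s_\mu u\mapsto\pi(u)$ is a well-defined representation of $s_\mu(U)$ in
$E^\nu$.}

{\it Proof.} We first recall the standard argument that
$\varphi_\mu=\varphi_\nu$ on the centre of $U$ \cite[\S23.2]{Hum}. A central
element $z$ acts on any highest weight module of highest weight $\eta$ by the
scalar $\varphi_\eta(z)$. Let $\eta$ be a weight and $r$ the reflection in a
simple root $\alpha$. Exchanging $\eta$ and $r\cdot\eta$ if necessary, assume
that $m=(\eta+\rho)(H_\alpha)\ge0$. If $v$ generates the Verma module of
highest weight $\eta$, then $X_{-\alpha}^mv$ is nonzero, has weight
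$r\cdot\eta$, and is killed by $\n$. Hence
$\varphi_\eta(z)=\varphi_{r\cdot\eta}(z)$, and the simple reflections generate
$W$.

For any $u\in U$ the element $z=\int\Ad(k^{-1})u\,dk$ is central. Therefore
\[
 \tr\pi(u)=\tr\pi(z)=q\,\varphi_\nu(z)=q\,\varphi_\mu(z)=q\int s_\mu u\,dk.
\]
So $\tr\pi$ vanishes on the ideal $J$. The algebra $\pi(U)$ is generated by the
skew-hermitian operators $\pi(\kk)$, so it is closed under adjoints. For
$u\in J$ we get $\tr(\pi(u)^*\pi(u))=0$, that is, $\pi(u)=0$. $\square$

The function $s_\mu u$ is called a {\it mixed symbol} of $\pi(u)$. The next
statement (Theorem 1 of \cite{K1}) shows that covariant and contravariant
symbols are special cases. It is not needed in the later proofs.

{\bf Proposition 2.} {\it Let $v$ and $v'$ be unit vectors of highest and
lowest weight in $E^\nu$. Let $P(k)$ be the orthogonal projection onto
$\mathbb Ckv'$, and $w_0$ the longest element of $W$. Then}
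\[
 s_\nu u(k)=\langle\pi(u)kv,kv\rangle,\qquad
 \pi(u)=q\int s_{w_0\cdot\nu}u(k)\,P(k)\,dk.
\]

{\it Proof.} The first formula holds because $\pi(\n)v=0$ and
$\pi(\n^-)E^\nu\perp v$. The second holds for $u=1$ by Schur's lemma, so it is
enough to pass from $u$ to $Xu$, where $X\in\g$.

Put $\mu=w_0\cdot\nu=w_0\nu-2\rho$ and $Y=\Ad(k^{-1})X$, and write
$Y_+=\sum_{\alpha>0}c_\alpha(k)X_\alpha$. Let $D_\alpha$ be the complex
left-invariant vector field on $K$ defined by $X_\alpha$, and let
$\xi=\sum c_\alpha D_\alpha$. Then
\[
 s_\mu(Xu)=(\mu(Y)-\xi)s_\mu u,\qquad
 \sum_{\alpha>0}D_\alpha c_\alpha=2\rho(Y),\qquad
 \xi P=\bigl(\pi(X)-(w_0\nu)(Y)\bigr)P.
\]
The first equality is (3). The second follows from $D_\alpha Y=-[X_\alpha,Y]$,
which gives $D_\alpha c_\alpha=\alpha(Y)$. For the third, note that
$\xi P=k[\pi(Y_+),P(e)]k^{-1}$, that $P(e)\pi(Y_+)=0$, and that
$\pi(Y_+)v'=\pi(Y)v'-(w_0\nu)(Y)v'$. Integration by parts now gives
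$\int s_\mu(Xu)P\,dk=\pi(X)\int(s_\mu u)P\,dk$. $\square$

\bigskip\noindent{\bf 4. Symbols on a flag manifold}

{\bf Definition.} {\it Let $\lambda\in\h^*$ be real on the coroots. It is called
relatively regular if there is a set $\Sigma_0$ of simple roots such that
$\lambda(H_\alpha)=0$ exactly for the roots $\alpha$ in the span of
$\Sigma_0$.}

Fix such a $\lambda$. It need not be dominant or integral. Define $o\in\kk$ by
$\lambda(X)=-i(X,o)$, and let $\Omega=K/L\subset\kk$ be the adjoint orbit of
$o$. We abbreviate $\Ad(k)x$ to $kx$, and identify functions on $\Omega$ with
right $L$-invariant functions on $K$. For $X\in\g$ put $\hat X(x)=-i(X,x)$, so
that $\hat X(ko)=\lambda(\Ad(k^{-1})X)$. The Kirillov bracket on $\Omega$,
normalized as in \cite{K1}, is determined by
\begin{equation}
 i\{\hat X,\hat Y\}=\widehat{[X,Y]}. \tag{4}
\end{equation}

{\bf Lemma 2.} {\it For every real $t$, the functional
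$\varphi=\varphi_{t\lambda}$ is $\Ad(L)$-invariant.}

{\it Proof.} The group $L$ is connected, being the centralizer of a torus. Its
complexified Lie algebra $\mathfrak l$ is spanned by $\h$ and the $X_\alpha$
with $\alpha$ in the span of $\Sigma_0$. Write
$\g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$, where
$\mathfrak u^\pm$ are spanned by the remaining positive and negative root
vectors. Adding a root of $\mathfrak l$ does not change the coefficients of the
simple roots outside $\Sigma_0$, so $L$ preserves all three summands. Hence the
projection $X\mapsto X'$ onto $\mathfrak u^+$ commutes with $\Ad(L)$.

Suppose that $\varphi$ is invariant on $U_d$, as it is for $d=0$. Then
$\varphi([\mathfrak l,U_d])=0$. Since $X_+-X'\in\mathfrak l$, identity (3)
becomes
\[
 \varphi(Xu)=t\lambda(X)\varphi(u)+\varphi([X',u]),\qquad u\in U_d.
\]
The right side is unchanged when an element of $L$ acts on both $X$ and $u$.
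So $\varphi$ is invariant on $U_{d+1}$. $\square$

For real $h\ne0$ put $\sigma_h=s_{\lambda/h}$. By Lemma 2, the algebra
$\A_h=\sigma_h(U)$ consists of functions on $\Omega$. We denote its product by
$*_h$. In the notation of \cite{K1} it is $\A^{(\lambda)}_{1/t}$ with $t=1/h$.

Let $R$ be the space of restrictions to $\Omega$ of complex polynomials on
$\kk$. Let $V_d$ be the space of functions $f$ on $\Omega$ for which $f(ko)$ is
a polynomial of degree at most $d$ in the matrix entries of $\Ad(k)$. It is
finite dimensional, and $R\subset\bigcup V_d$. Since $\Ad(k^{-1})$ is the
transpose of $\Ad(k)$ in an orthonormal basis of $\kk$, formula (2) shows that
$\sigma_h(U_d)\subset V_d$. Part (ii) of the Corollary to Lemma 1 gives
\begin{equation}
 \sigma_h\bigl((hX_1)\cdots(hX_d)\bigr)=\hat X_1\cdots\hat X_d+O(h). \tag{5}
\end{equation}
The left side is a polynomial in $h$, whose coefficients lie in $V_d$ and are
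multilinear in $X_1,\dots,X_d$.

\bigskip\noindent{\bf 5. The correspondence principle}

If $\lambda=0$, then $\Omega$ is a point, $\A_h=\mathbb C$, and both theorems
below are trivial. Assume that $\lambda\ne0$. The orbit lies on a sphere about
the origin of the Euclidean space $\kk$, so the angle $\vartheta(x,y)$ between
two vectors is a metric on $\Omega$. For $y\in\Omega$ put $Z_y=iy/(y,y)\in\g$.
Then $\hat Z_y(x)=\cos\vartheta(x,y)$.

Let $dy$ be the invariant probability measure on $\Omega$. For a positive
integer $N$ define
\begin{equation}
 e_y=(1+hZ_y)^N,\qquad Q_hf=\int_\Omega f(y)\,e_y\,dy\in U_N,\qquad
 T_h=\sigma_hQ_h. \tag{6}
\end{equation}
By (5), the kernel $\kappa_h(x,y)=\sigma_he_y(x)$ of $T_h$ is a polynomial in
$h$. So $T_h$ is also defined at $h=0$, where
\begin{equation}
 T_0f=\int_\Omega f(y)\,p_y\,dy,\qquad
 p_y(x)=\bigl(1+\cos\vartheta(x,y)\bigr)^N. \tag{7}
\end{equation}

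{\bf Proposition 3.} {\it The operators $T_h$ preserve $V_d$. For fixed $d$
and sufficiently large $N$, the operator $T_0$ is invertible on $V_d$.}

{\it Proof.} Since $\kappa_h(kx,ky)=\kappa_h(x,y)$, we have
\[
 T_hf(ko)=\int_\Omega f(ky)\,\kappa_h(o,y)\,dy.
\]
For $f\in V_d$ and fixed $y=lo$, the function $f(ky)=f(klo)$ is a polynomial of
degree at most $d$ in the entries of $\Ad(k)$. This proves the first claim.

The number $C_N=\int p_y(x)\,dy$ is positive and independent of $x$. Let
$0<\delta<\pi$, and let $m>0$ be the measure of a ball of radius $\delta/2$ in
$\Omega$. Then
\[
 C_N^{-1}\int_{\vartheta(x,y)\ge\delta}p_y(x)\,dy\le
 \frac1m\left(\frac{1+\cos\delta}{1+\cos(\delta/2)}\right)^N\to0
 \qquad(N\to\infty).
\]
Hence $C_N^{-1}T_0f\to f$ uniformly for every continuous $f$. On the finite
dimensional space $V_d$, the determinant of $C_N^{-1}T_0$ therefore tends
to~$1$. $\square$

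By (7), $T_0f$ is always a polynomial in $x$. So $V_d=T_0V_d\subset R$, and
consequently $\A_h\subset\bigcup V_d=R$.

{\bf Theorem 1.} {\it Let $\lambda$ be relatively regular and $f,g\in R$.

(i) The function $f$ lies in $\A_h$ for all but finitely many real $h\ne0$.

(ii) Outside a finite set of values of $h$, the product $f*_hg$ is given by a
rational function of $h$ which has no pole at $h=0$ and takes values in a finite
dimensional subspace of $R$.

(iii) The limits (1) hold in $C^\infty(\Omega)$.}

{\it Proof.} Choose $d$ with $f,g\in V_d$, and fix $N$ as in Proposition 3.
Regard $T_h$ as an operator on $V_d$. Its determinant is a polynomial in $h$
which is nonzero at $0$. By Cramer's rule, $F_h=T_h^{-1}f$ and $G_h=T_h^{-1}g$
are rational in $h$ and regular at $0$.

Whenever $h\det T_h\ne0$, we have $f=\sigma_h(Q_hF_h)$ and
$g=\sigma_h(Q_hG_h)$. This proves (i), and gives
\begin{equation}
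 f*_hg=\int_\Omega\int_\Omega F_h(y)\,G_h(z)\,\sigma_h(e_ye_z)\,dy\,dz. \tag{8}
\end{equation}
By (5), $\sigma_h(e_ye_z)$ is a polynomial in $h$, whose coefficients lie in
$V_{2N}$ and depend continuously on $y$ and $z$. This proves (ii).

For (iii), put $a=1+hZ_y$ and $b=1+hZ_z$. Since $[a,b]=h^2[Z_y,Z_z]$, the
Leibniz rule gives
\[
 h^{-1}[e_y,e_z]=\sum_{j,l=0}^{N-1}
   a^jb^l\,\bigl(h[Z_y,Z_z]\bigr)\,b^{N-1-l}a^{N-1-j}.
\]
Now (5) and (4) yield
\begin{align*}
 \sigma_h(e_ye_z)&=p_yp_z+O(h),\\
 h^{-1}\sigma_h[e_y,e_z]
  &=N^2(1+\hat Z_y)^{N-1}(1+\hat Z_z)^{N-1}\,i\{\hat Z_y,\hat Z_z\}+O(h)\\
  &=i\{p_y,p_z\}+O(h),
\end{align*}
uniformly in $y$ and $z$. Integrate both relations against $F_h(y)G_h(z)$. By
(8), the left sides become $f*_hg$ and $h^{-1}(f*_hg-g*_hf)$. By (7),
$\int F_0(y)p_y\,dy=f$ and $\int G_0(z)p_z\,dz=g$, so the right sides tend to
$fg$ and $i\{f,g\}$. The convergence takes place in the finite dimensional
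space $V_{2N}$, hence in $C^\infty(\Omega)$. $\square$

{\it Remark 1.} With $t=1/h$, Theorem 1 is Theorem 3 of \cite{K1}, where the
rational expression is likewise established outside a finite set. We keep from
that paper the mapping (2), the leading term (5), and the plan of lifting
functions to $U$ by inverting a matrix which is nonsingular in the classical
limit. The lift is different. The mapping $Q_h$ and Proposition 3 replace
Lemmas 15--17 of \cite{K1}, which identify $R$ with the $K$-finite functions,
choose homogeneous representatives for a basis of each isotypic component, and
symmetrize them. Identity (3) replaces both the use of \cite[9.6.5]{Dix} and
the descent to $\Omega$ by interpolation from finite dimensional modules.

{\it Remark 2.} A second construction of the algebras uses first order
differential operators on $\Omega$; see \cite{K2,Ast}. In \cite{K2} the
representations are realized by the Bott--Borel--Weil theorem. Identity (3) is
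the value at one point of those operators, and the transposition used in
Proposition 2 appears in \cite[\S4]{K2}. The averaging in Proposition 1 is the
classical projection of $U$ onto its centre. A third approach, due to Alekseev
and Lachowska \cite{AL}, gives an explicit rational product by inverting the
Shapovalov pairing of generalized Verma modules. A further argument \cite{ESW}
identifies it with $*_h$. Generalized Verma modules also give a flat
deformation of $R$ \cite{DGS}. The recent study \cite{AR} of the case $SU(3)$
follows the method of \cite{K1}.

{\it Remark 3.} Kernels like (7) go back to the proofs of the Weierstrass
theorem by Landau and de la Vall\'ee Poussin (1908). Inverting such a kernel on
polynomials of bounded degree is a known device for sums of squares on the
sphere \cite{Rez,FF}. Closest to Proposition 3 is Rieffel's use of the
convergence of the Berezin transform to the identity on finite dimensional
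invariant subspaces \cite[\S11]{Rie}. There the kernel comes from true coherent
states and its exponent is $1/h$. Separating the exponent from $h$ is what makes
$T_h$ polynomial in $h$. It also removes any need for $\lambda$ to be dominant
or integral.

{\it Remark 4.} As an illustration, take $K=SU(2)$, $\lambda$ the fundamental
weight, and $N=d=2$. Then (3) gives
$\kappa_h=(1+\cos\vartheta)^2+h\sin^2\vartheta$. The eigenvalues of $T_h$ on the
spherical harmonics of degrees $0,1,2$ are $(4+2h)/3$, $2/3$ and $2(1-h)/15$.
The last one vanishes at $h=1$, where $\A_h$ is the algebra of $2\times2$
matrices and contains no harmonics of degree $2$.

It remains to combine Theorem 1 with the representations of Section 3.

{\bf Theorem 2.} {\it Let $\lambda$ be a relatively regular weight, and let
$w\in W$ be such that $w\lambda$ and $w\cdot\lambda$ are dominant. For $h=1/n$,
$n=1,2,\dots$, the rule $\sigma_hu\mapsto\pi(u)$ is a representation of $\A_h$
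in $E^{w\cdot(n\lambda)}$. With these representations the algebras $\A_h$ form
a quantization of $\Omega$.}

{\it Proof.} The weight $w\cdot(n\lambda)=(n-1)w\lambda+w\cdot\lambda$ is
dominant, so Proposition 1 gives the representations. Since $\A_h\subset R$,
Theorem 1(i) shows that $\bigcup_n\A_{1/n}=R$, and that each element of $R$ lies
in $\A_{1/n}$ for all large $n$. The space $R$ is dense in $C^\infty(\Omega)$,
because a smooth function on the compact submanifold $\Omega$ extends to $\kk$,
and polynomials are dense in $C^\infty(\kk)$. Finally, (1) is Theorem 1(iii).
$\square$

\end{document}
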